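# Posted prices are an optimal mechanism for logit demand, and when opaque products beat them

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Housni, Elmachtoub, Sheth and Shi proved that under multinomial logit (MNL) demand with equal costs, one opaque product valued at an order statistic cannot improve on the best uniform price. We prove that a constant markup is optimal among all selling mechanisms, including arbitrary menus of lotteries. This holds for every generalized extreme value (GEV) model and all costs. With equal costs it also holds for a large class of nonlinear valuations of opaque products, which contains theirs. We then determine where the conclusion fails, with exact thresholds in risk aversion, cost asymmetry and the noise in the outside option.

## 1. Known results and what is new

El Housni, Elmachtoub, Sheth and Shi [1, Theorem 1] consider MNL valuations and equal costs. The seller adds one opaque product, which customers value at the $k$-th smallest of their valuations on a set $T$ of products. They prove that no choice of prices beats the best uniform price without the opaque product. They ask whether this extends to "risk-neutral customers, a setting with costs, or entirely different valuation paradigms". I know of no later improvement of their theorem. Among ordinary price lists, a constant markup is known to be optimal for MNL [2] and for GEV models [3].

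For risk-neutral customers the question belongs to multidimensional mechanism design, where lotteries can beat posted prices even for two independent uniform values [4, 5]. The standard sufficient condition for a uniform price to be optimal is due to Haghpanah and Hartline [6]: values relative to the favourite outcome should increase stochastically with the value of the favourite. Logit demand violates this condition (see the remark in Section 4.1). The finer criteria of Ghili [7] and Yang [8] concern one-dimensional types.

This paper answers all three questions of [1].

- **Theorem 1** replaces one opaque product by an arbitrary menu, MNL by any GEV model, and order statistics by a broad class of valuations. In particular, it solves the optimal mechanism problem for a unit-demand logit or nested logit buyer, with any number of asymmetric products and any costs.
- **Theorem 2** gives matching converses. For MNL with at least two products, the table shows whether opaque selling can beat the best price list. Each entry holds for every instance. Here $\alpha$ is the coefficient of constant absolute risk aversion (CARA), with the logit scale normalized to 1.

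| Valuation of opaque products | Equal costs | Unequal costs |
|---|---|---|
| Risk seeking, $\alpha<0$ | no | yes |
| Risk neutral or mildly averse, $0\le\alpha\le1$ | no | no |
| More averse, $1<\alpha<\infty$ | yes | yes |
| Worst case, or another order statistic | no ([1] for one opaque product) | yes |

The strategy of splitting the type distribution into one-dimensional paths comes from [6]. The bound on each path is a form of the marginal revenue argument of Myerson and of Bulow and Roberts [9], also used in [7, 8]. Testing optimality with a slightly discounted lottery appears in [4]. The main new ingredient is a family of paths, built from the Poisson representation of max-stable laws, along which the marginal revenue bound holds.

## 2. Model and statements

There are $n$ products with costs $c\in\mathbb R^n$. The values $V=(V_1,\dots,V_n)$ follow a **GEV model**. This means that the marginals are Gumbel with scale 1 and

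$$P(V\le x)=\exp\{-\Psi(e^{-x_1},\dots,e^{-x_n})\},$$

where $\Psi$ is homogeneous of degree one. Nested and cross-nested logit are examples. Independent Gumbel values correspond to $\Psi(y)=\sum_i e^{v_i}y_i$.

The outside option has value $V_0=\sigma\epsilon_0$, where $\sigma\ge0$ and $\epsilon_0$ is an independent standard Gumbel variable. The usual choice models have $\sigma=1$, and MNL means independent values with $\sigma=1$. Put

$$X_i=V_i-V_0,\qquad Z=X-c,\qquad M=\max_i Z_i,\qquad A=\Psi(e^{-c_1},\dots,e^{-c_n}).$$

The prices $c_i+p$ earn $pP(M\ge p)$. Let $p^*$ be the best markup $p$ and $R^*$ its profit.

An **offer** has a value $g(X)$ to the customer and an expected cost $\kappa$ to the seller. Its *margin* is its price minus $\kappa$, and its *net value* is

$$\tilde g(z)=g(z+c)-\kappa.$$

The customer's utility is thus $\tilde g(Z)$ minus the margin.

A **mechanism** is a finite or infinite menu of priced offers, including the free null offer, together with a utility-maximizing choice for each type. The chosen margin must be a Borel function of the type, and profit is its expectation. This covers all incentive-compatible, individually rational direct mechanisms.

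A lottery with probability vector $\pi$ costs $\pi\cdot c$. A CARA customer values it at

$$g_{\alpha,\pi}(x)=-\frac1\alpha\log\sum_i\pi_ie^{-\alpha x_i}.$$

For $\alpha=0,+\infty,-\infty$ this means, respectively, the mean, the minimum and the maximum of $x$ on the support of $\pi$.

Call an offer **admissible** if it is of one of two kinds.

- **(H)** $\tilde g$ is nondecreasing, $\tilde g(\lambda z)=\lambda\tilde g(z)$ for $\lambda>0$, and $\tilde g(z+t\mathbf 1)\le\tilde g(z)+t$ for $t\ge0$.
- **(C)** It is a CARA lottery with $0<\alpha\le1$, or with $-\infty<\alpha<0$ and equal costs on its support.

For any costs, (H) contains the products themselves and all risk-neutral lotteries, including those that sometimes deliver nothing. For these, $\tilde g(z)=\pi\cdot z$ with $\pi\ge0$ and $\sum_i\pi_i\le1$.

If costs are equal on a set $T$, then (H) also contains the opaque products on $T$ valued by an order statistic, a weighted average of order statistics, a Choquet integral, or the worst expectation over a set of priors.

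**Theorem 1.** *In every GEV model with $\sigma\ge1$, every mechanism made of admissible offers earns at most $R^*$. Hence the posted prices $c_i+p^*$ are optimal. For $\sigma=1$, the markup solves $p^*=1+Ae^{-p^*}$, and $R^*=p^*-1$.*

By conditioning, the theorem also holds when customers privately differ in how they value offers, provided these attitudes are admissible and independent of $(V,V_0)$. Theorem 1 of [1] is the case of MNL, $c=0$, and a single order-statistic offer.

**Corollary.** *Let $\sigma=1$ and let customers be risk neutral, in any GEV model.*

1. *Every price list $\rho\in\mathbb R^n$ maximizes revenue among all lottery mechanisms that deliver each product with the same probability as $\rho$ does.*
2. *Consider finite-horizon dynamic pricing with finite inventories, one independent customer per period, and immediate delivery. Menus of lotteries earn no more than posted prices.*

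Call an offer **profitable** if some pricing of it and the $n$ products earns more than $R^*$.

**Theorem 2.** *Let the $n\ge2$ product values be independent Gumbel variables. Then $R^*$ is the best profit of a price list, and the following hold.*

**(a) Order statistics.** *Let $0\le\sigma\le1$. Consider an opaque product valued at the $r$-th largest of $(X_j)_{j\in T}$, where $1\le r\le|T|$, and filled with a cheapest product of $T$. It is profitable if and only if either the costs on $T$ are not all equal, or $\sigma<1$ and $r\ge2$.*

**(b) Risk attitude.** *Let $\sigma=1$ and fix $\alpha\in[-\infty,\infty]$. A lottery over two products is profitable if $1<\alpha<\infty$, or if costs are not all equal and $\alpha\notin[0,1]$. In all other cases no menu of lotteries $g_{\alpha,\pi}$ earns more than $R^*$.*

**(c) Outside option.** *For risk-neutral customers, posted prices are an optimal mechanism if and only if $\sigma\ge1$. If $\sigma<1$, the fair lottery over any two products is profitable.*

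## 3. Proof of Theorem 1

Sections 3.1–3.3 apply to every $\sigma\ge0$.

### 3.1 A representation of the values

We use the spectral representation of max-stable laws [10, Proposition 5.11], applied to the GEV vector $V-c$ with the sup norm. It gives a random vector $W\in[0,1]^n$, with $\max_iW_i=1$ and $EW_i>0$ for all $i$, such that

$$P(V-c\le x)=\exp\{-A\,E\max_iW_ie^{-x_i}\}.$$

Let $W^{(1)},W^{(2)},\dots$ be independent copies of $W$. Let $\Gamma_1<\Gamma_2<\cdots$ be an independent unit-rate Poisson process. The right side above is the probability that no $k$ satisfies $\Gamma_k<A\max_iW_i^{(k)}e^{-x_i}$. So we may take

$$e^{V_i-c_i}=A\max_k W_i^{(k)}/\Gamma_k .$$

Write $\Gamma=\Gamma_1$, and for $t\ge0$ define

$$Y_i(t)=\inf_{k:\,W_i^{(k)}>0}\frac{1+t(\Gamma_k-\Gamma_1)}{W_i^{(k)}}.$$

Almost surely each $Y_i$ is finite, concave, nondecreasing and at least 1. The family $Y=(Y_i)$ is independent of $(\Gamma,V_0)$, and

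$$M=\log(A/\Gamma)-V_0,\qquad Z_i=M-\log Y_i(1/\Gamma).\tag{1}$$

Let $\bar F$ and $f$ be the survival function and density of $M$. The quantile $S=\bar F(M)$ is uniform on $(0,1)$. Put

$$m(s)=\bar F^{-1}(s),\qquad R(s)=s\,m(s),\qquad R(0)=0.$$

Gumbel densities are log-concave, and convolution preserves log-concavity. So $f$ is positive, continuous and log-concave, and its hazard rate is nondecreasing. Since $R'(s)=m-\bar F(m)/f(m)$ at $m=m(s)$, the function $R$ is strictly concave.

Also $R(0+)=0$, $R$ is positive near $0$, and $R(1-)=-\infty$. Hence $R$ has an interior maximizer $s^*$, with

$$R(s^*)=R^*,\qquad p^*=m(s^*),\qquad p^*f(p^*)=s^*.\tag{2}$$

For $\sigma=1$ we have $\bar F(p)=A/(A+e^p)$, and (2) gives the formulas in Theorem 1.

### 3.2 A one-dimensional bound

**Lemma 1.** *Consider a mechanism with types $s\in(0,1)$. Suppose the net value $u(s)$ of every offer satisfies*

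$$s'u(s')-su(s)\le\big(R(s')-R(s)\big)^+\qquad(0\le s<s'<1),\tag{3}$$

*where $su(s)$ is read as $0$ at $s=0$. Then the margin $\mu(s)$ paid by type $s$ satisfies $\int_0^1\mu(s)^+ds\le R^*$.*

*Proof.* Take $0=s_0<s_1<\dots<s_k<1$. For $j\ge1$, let type $s_j$ choose an offer with net value $u_j$ and margin $\mu_j$, and obtain utility $U_j\ge0$. Set $U_0=0$.

For $j\ge2$, type $s_{j-1}$ could choose the offer of $s_j$, so $U_{j-1}\ge u_j(s_{j-1})-\mu_j$. Therefore

$$s_jU_j-s_{j-1}U_{j-1}\le s_ju_j(s_j)-s_{j-1}u_j(s_{j-1})-(s_j-s_{j-1})\mu_j .$$

For $j=1$ this holds with equality. Sum over $j$ and use (3) and $U_k\ge0$:

$$\sum_j(s_j-s_{j-1})\mu_j\le\sum_j\big(R(s_j)-R(s_{j-1})\big)^+\le R^*.$$

The last step holds because $R$ rises from $0$ to $R^*$ and then falls.

Fix $N$ and $\theta\in(0,1)$. Apply this bound to those points $(i-\theta)/N$, $2\le i\le N$, at which $\mu>0$. All gaps are at least $1/N$, so

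$$\frac1N\sum_{i=2}^N\mu\Big(\frac{i-\theta}N\Big)^+\le R^*.$$

Integrating over $\theta$ gives $\int_{1/N}^1\mu^+\le R^*$. Let $N\to\infty$. ∎

### 3.3 The role of the outside option

**Lemma 2.** *Let $G_s$ have the conditional law of $\Gamma/s$ given $S=s$. This law is weakly continuous in $s$ and has all moments finite. Moreover:*

- *if $\sigma>1$, it is stochastically decreasing in $s$;*
- *if $\sigma=1$, it has density $ye^{-y}$ for every $s$;*
- *if $0\le\sigma<1$, it is stochastically increasing in $s$, and distinct $s$ give distinct laws.*

*Proof.* If $\sigma=0$, then $S=1-e^{-\Gamma}$. So $G_s=-\log(1-s)/s$, which is strictly increasing.

Let $\sigma>0$. Write $V_0=-\sigma\log\mathcal E$ with $\mathcal E$ standard exponential, and put $Q=\Gamma^{1/\sigma}$. Then $M=\log A+\sigma\log(\mathcal E/Q)$, so

$$S=\Lambda(\mathcal E/Q),\qquad\text{where }\Lambda(\tau)=Ee^{-\tau Q}.$$

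Put $\Phi(q)=q^\sigma+\tau q$. Given $\mathcal E/Q=\tau$, the density of $Q$ is $\sigma q^\sigma e^{-\Phi(q)}/|\Lambda'(\tau)|$.

Let $b=\Lambda^{-1/\sigma}$, so that $b'=b^{\sigma+1}|\Lambda'|/\sigma$. For $s=\Lambda(\tau)$, the variable $G_s^{1/\sigma}=b(\tau)Q$ then has density

$$\varphi_\tau(y)=\frac{y^\sigma}{b'(\tau)}\exp\Big\{-sy^\sigma-\frac{\tau}{b(\tau)}y\Big\}.$$

This gives continuity and finite moments. If $\sigma=1$, then $b=1+\tau$ and $\varphi_\tau(y)=ye^{-y}$.

We next find the sign of $b''$. Under the conditional law of $Q$, integration by parts gives

$$E\Phi'(Q)=\sigma\Lambda/|\Lambda'|,\qquad E[Q\Phi'(Q)]=\sigma+1.$$

Also $EQ=\Lambda''/|\Lambda'|$. Hence

$$b''=\sigma^{-2}\Lambda^{-2-1/\sigma}\big[(\sigma+1)\Lambda'^2-\sigma\Lambda\Lambda''\big]
=\sigma^{-2}\Lambda^{-2-1/\sigma}\Lambda'^2\operatorname{Cov}\big(Q,\Phi'(Q)\big).$$

The function $\Phi'(q)=\sigma q^{\sigma-1}+\tau$ is strictly increasing for $\sigma>1$ and strictly decreasing for $\sigma<1$. So $b''$ has the sign of $\sigma-1$.

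Take $\tau_1<\tau_2$, so that $s_1>s_2$. For some constant $C$,

$$\log\frac{\varphi_{\tau_2}(y)}{\varphi_{\tau_1}(y)}=\log\frac{b'(\tau_1)}{b'(\tau_2)}+(s_1-s_2)y^\sigma+Cy .$$

If $\sigma>1$, this function is convex and negative at $0$. Both densities integrate to 1, so it changes sign exactly once, from negative to positive. Thus $G_{s_2}$ stochastically dominates $G_{s_1}$.

If $\sigma<1$, the function is concave and positive at $0$. The order is then reversed, and the two laws differ. ∎

### 3.4 The paths

Now let $\sigma\ge1$. Let $\omega$ be uniform on $(0,1)$ and independent of $(S,Y)$. Let $\gamma(s)$ be the $\omega$-quantile of $G_s$. By Lemma 2, $\gamma$ is nonincreasing. Define

$$t(s)=\frac1{s\gamma(s)},\qquad z_i(s)=m(s)-\log Y_i(t(s)).$$

The pair $(S,S\gamma(S))$ has the law of $(S,\Gamma)$ and is independent of $Y$. By (1), $z(S)$ has the law of $Z$.

Condition on $(\omega,Y)$. Then $S$ is still uniform and the path $z(\cdot)$ is fixed. By Lemma 1, it remains to check (3) for $u(s)=\tilde g(z(s))$.

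We use the following fact. *If $\ell:[0,\infty)\to[0,\infty)$ is concave and nondecreasing, then*

$$s\mapsto s\,\ell(t(s))\ \text{ is nonnegative and nondecreasing.}\tag{4}$$

Indeed, for $s<s'$ we have $t(s')\ge(s/s')t(s)$. Monotonicity, concavity and $\ell(0)\ge0$ give

$$\ell(t(s'))\ge\ell\big((s/s')t(s)\big)\ge(s/s')\,\ell(t(s)).$$

**Offers of kind (H).** Let $\Delta=(R(s')-R(s))^+$. Apply (4) to each $\ell=\log Y_i$. This gives

$$s'z(s')\le sz(s)+\Delta\mathbf 1,$$

with $sz(s)$ read as $0$ at $s=0$. The three properties in (H) now yield

$$s'u(s')=\tilde g(s'z(s'))\le\tilde g(sz(s)+\Delta\mathbf 1)\le su(s)+\Delta.$$

At $s=0$ we used $\tilde g(0)=0$, which follows from homogeneity.

**Offers of kind (C).** Here $u(s)=m(s)-\ell(t(s))$, where

$$\ell(t)=\log\Big(\sum_i\pi_i\big(e^{-c_i}Y_i(t)\big)^\alpha\Big)^{1/\alpha}+\pi\cdot c .$$

A power mean with exponent $\alpha\le1$ is concave and nondecreasing on the positive orthant. So $\ell$ is concave and nondecreasing. Since $Y_i\ge1$,

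$$\ell(t)\ge\frac1\alpha\log\sum_i\pi_ie^{-\alpha c_i}+\pi\cdot c .$$

The right side is nonnegative for $\alpha>0$ by Jensen's inequality. It is zero when costs are equal on the support of $\pi$. Thus (4) applies, and $su(s)=R(s)-s\ell(t(s))$ satisfies (3).

Lemma 1 bounds the conditional profit by $R^*$. Averaging over $(\omega,Y)$ proves Theorem 1. ∎

### 3.5 Proof of the Corollary

For part 1, put $p=1+\Psi(e^{-\rho_1},\dots,e^{-\rho_n})$ and assign the auxiliary costs $c_i=\rho_i-p$. Homogeneity gives $p=1+Ae^{-p}$. This equation has a unique root, so $\rho$ is the optimal price list in Theorem 1. A mechanism with the same delivery probabilities has the same expected cost and no more profit. It therefore has no more revenue.

For part 2, let $J(x)$ be the optimal continuation value with inventory vector $x$. The current period's problem is the static problem on the products in stock, with $J(x)-J(x-e_i)$ added to the cost of product $i$. Any subvector of a GEV vector is GEV. Apply Theorem 1 and backward induction. ∎

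## 4. Proof of Theorem 2

### 4.1 Preliminaries

Put $w_i=e^{v_i-c_i}/A$, so that $\sum_iw_i=1$. The variables $Ae^{c_i-V_i}$ are independent exponentials with rates $w_i$, and their minimum is $\Gamma$. The minimizing index $I$ is the customer's favourite product net of cost.

Define the *gaps* $d_j=M-Z_j$. By memorylessness, $P(I=i)=w_i$, $d_I=0$, and

$$d_j=\log\Big(1+\frac{\xi_j}{w_j\Gamma}\Big)\qquad(j\ne I).\tag{5}$$

Here the $\xi_j$ are standard exponentials, and $I$, $\Gamma$, $V_0$ and the $\xi_j$ are mutually independent. So, given $(I,\Gamma)$, the non-favourite gaps are independent, with

$$P(d_j\le x\mid I,\Gamma)=1-e^{-w_j\Gamma(e^x-1)}.\tag{6}$$

For bounded $x\ge0$, this probability is $O(\Gamma x)$ and equals $w_j\Gamma x+O(\Gamma(1+\Gamma)x^2)$.

If $\sigma=1$, Lemma 2 gives, for $i\neq j$,

$$P(d_j>x\mid I=i,\ S=s)=\big(1+sw_j(e^x-1)\big)^{-2}.\tag{7}$$

**Price lists earn at most $R^*$.** Given markups $\mu_i$, define $p$ by $e^{-p}=\sum_iw_ie^{-\mu_i}$. A sale occurs with probability $\bar F(p)$. Given a sale, product $i$ is chosen with probability $\theta_i=w_ie^{p-\mu_i}$. The mean markup is $p-\sum_i\theta_i\log(\theta_i/w_i)\le p$. So profit is at most $p\bar F(p)\le R^*$.

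**Remark.** For MNL with $c=0$ and $m>0$, formula (7) gives

$$P\Big(\frac{X_1}{M}\ge\frac12\,\Big|\,M=m\Big)=1-(1-w_1)\Big(1+\frac{Aw_1(e^{m/2}-1)}{A+e^m}\Big)^{-2}.$$

This exceeds $w_1$ and tends to $w_1$ as $m\to\infty$. So the monotonicity condition of [6] fails on every half-line.

### 4.2 Two tests for profitability

All offers below are continuous and satisfy $\tilde g(z+t\mathbf 1)=\tilde g(z)+t$ for real $t$. Hence $\tilde g(Z)=M-h$, where the *shortfall* $h=-\tilde g(-d)$ depends only on the gaps.

**Lemma 3.** *(i) If $\tilde g(0)>0$, the offer is profitable.*

*(ii) For each small $\delta>0$, take an offer with shortfall $h_\delta\ge0$ and $P(h_\delta=\delta)=0$. Fix $\nu\ge0$ and $\bar s\in(s^*,1)$. Suppose the functions*

$$K_\delta(s,x)=\delta^{-\nu}P(h_\delta\le\delta x\mid S=s)$$

*are uniformly bounded on $(0,\bar s]\times(0,1]$. Suppose also that $K_\delta(s_\delta,x)\to K(s,x)$ on this set whenever $\delta\to0$ and $s_\delta\to s$. If*

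$$D:=s^*\int_0^1K(s^*,x)\,dx-\int_0^{s^*}K(s,1)\,ds>0,$$

*then the offer is profitable for small $\delta$. In particular, $D>0$ when $K(s,x)=(sx)^\nu B(s)$ with $B$ strictly increasing.*

*Proof.* In both parts, keep the products at markup $p^*$.

(i) Add the offer at margin $p^*$, so every sale still earns $p^*$. New sales occur on the open set $\{z:\max_i z_i<p^*<\tilde g(z)\}$. This set contains $(p^*-\eta)\mathbf 1$ for small $\eta>0$, and $Z$ has full support.

(ii) Add the offer at margin $p^*-\delta$. Ties with the favourite product have probability zero by assumption. Ties with the null offer have probability zero because $Z$ has a density and a level set of $\tilde g$ meets each line parallel to $\mathbf 1$ once.

There are three groups of customers.

- A customer with $M>p^*$ switches to the offer when $h_\delta\le\delta$. This costs the seller $\delta$.
- A customer with $M=m_x:=p^*-\delta+\delta x$, $0<x<1$, starts to buy when $h_\delta\le\delta x$.
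- A customer with $M<p^*-\delta$ does not buy.

So the change in profit, divided by $\delta^{\nu+1}$, is

$$(p^*-\delta)\int_0^1f(m_x)K_\delta(\bar F(m_x),x)\,dx-\int_0^{s^*}K_\delta(s,1)\,ds .$$

By bounded convergence and (2), this tends to $D$. In the special case,

$$D=\int_0^{s^*}s^\nu\big(B(s^*)-B(s)\big)\,ds>0.\qquad∎$$

For $\sigma\le1$ and $s\le\bar s$, Lemma 2 shows that $G_s$ is stochastically dominated by $G_{\bar s}$. Each moment of $G_s$ is therefore bounded on $(0,\bar s]$. Expectations of continuous functions of $(s,G_s)$ with polynomial growth are then continuous in $s$. This justifies the boundedness and convergence of $K_\delta$ in parts (a) and (c).

In all three parts, $P(h_\delta=\delta)=0$ because the non-favourite gaps are conditionally independent and have densities.

### 4.3 Part (a)

First suppose costs on $T$ are equal. If $\sigma=1$, the offer is not profitable by Theorem 1. If $r=1$, it is equivalent to capping the prices on $T$ at its own price, and price lists earn at most $R^*$. This proves the "only if" direction.

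For the converse, put

$$a_j=c_j-\min_{i\in T}c_i,\qquad T_0=\{j\in T:a_j=0\},\qquad T_+=T\setminus T_0.$$

Then $\tilde g(z)$ is the $r$-th largest of $(z_j+a_j)_{j\in T}$. If $|T_+|\ge r$, then $\tilde g(0)>0$ and Lemma 3(i) applies.

Otherwise put $\nu=r-|T_+|-1\ge0$, and note that $|T_0|\ge\nu+1$. The shortfall $h$ is the $r$-th smallest of $(d_j-a_j)_{j\in T}$. Fewer than $r$ of these numbers can be negative, so $h\ge0$.

Condition on $\Gamma$ and let $0<x\le1$. By (6), the event that at least $\nu+1$ non-favourite gaps are at most $x$ has probability $O((\Gamma x)^{\nu+1})$. Outside this event, $h\le x$ holds exactly when both of the following do:

- some set $J\subseteq T_0$ of size $\nu+1$, necessarily unique, contains $I$ and has $d_j\le x$ for all $j\in J$;
- $d_j\le a_j+x$ for all $j\in T_+$.

Using (6) again, we obtain

$$P(h\le x\mid\Gamma)=C(\Gamma x)^\nu\beta(\Gamma)+O\big((1+\Gamma)^{\nu+1}x^{\nu+1}\big),$$

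where

$$C=(\nu+1)\sum_{\substack{J\subseteq T_0\\|J|=\nu+1}}\prod_{j\in J}w_j>0,\qquad
\beta(y)=\prod_{j\in T_+}\big(1-e^{-w_jy(e^{a_j}-1)}\big).$$

So in Lemma 3(ii), with $h_\delta=h$, we have

$$K(s,x)=(sx)^\nu B(s),\qquad B(s)=C\,E\big[G_s^\nu\,\beta(sG_s)\big].$$

If $T_+\neq\emptyset$, then $\beta$ is strictly increasing and $G_s$ is stochastically nondecreasing. So $B$ is strictly increasing.

If $T_+=\emptyset$, $r\ge2$ and $\sigma<1$, then $B(s)=C\,EG_s^{r-1}$. This is strictly increasing by Lemma 2.

In both cases the offer is profitable. ∎

### 4.4 Part (b)

The cases with no gain follow from Theorem 1. Indeed, $\alpha=0$ falls under (H), as does $\alpha=\pm\infty$ with equal costs. The remaining no-gain cases fall under (C).

**Case $\alpha<0$ with $c_1\ne c_2$.** The fair lottery on $\{1,2\}$ has $\tilde g(0)=g_{\alpha,\pi}(c)-\pi\cdot c>0$. Apply Lemma 3(i).

**Case $\alpha=\infty$ with $c_1<c_2$.** By (a), an offer with value $\min(X_1,X_2)$ and cost $c_1$ is profitable. The lottery $(1-\varepsilon,\varepsilon)$ has the same value and costs only $\varepsilon(c_2-c_1)$ more. It is profitable for small $\varepsilon>0$.

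**Case $1<\alpha<\infty$ with any costs.** Put $a=c_2-c_1$ and fix a large constant $L$. Take the lottery $(1-\varepsilon,\varepsilon)$ on $\{1,2\}$ with $\varepsilon=\delta/L$. Its shortfall is

$$h_\delta=\frac1\alpha\log\Big((1-\varepsilon)e^{\alpha d_1}+\varepsilon e^{\alpha(d_2-a)}\Big)+\varepsilon a .$$

Jensen's inequality gives $h_\delta\ge(1-\varepsilon)d_1+\varepsilon d_2\ge0$.

Realize the conditional laws given $S=s$ through (5), with $\Gamma=sG$ and a single variable $G$ of density $ye^{-y}$. Let $\delta\to0$ and $s_\delta\to s$. On $\{I\ne1\}$ we have $h_\delta/\varepsilon\to\infty$. On $\{I=1\}$,

$$h_\delta/\varepsilon\to\psi(d_2),\qquad\psi(d):=\frac{e^{\alpha(d-a)}-1}{\alpha}+a .$$

The limit has no finite atoms. Define

$$y(t)=w_2\big(e^{\psi^{-1}(t)}-1\big)\quad\text{for }t\ge\psi(0),$$

and $y(t)=0$ otherwise. By (7), the convergence hypothesis of Lemma 3(ii) holds with $\nu=0$ and

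$$K(s,x)=w_1\big[1-(1+s\,y(Lx))^{-2}\big].$$

Integrating gives

$$D=w_1s^*\left[\frac1{1+s^*y(L)}-\frac1L\int_0^L\frac{dt}{(1+s^*y(t))^2}\right].$$

As $t\to\infty$, $y(t)$ is asymptotic to a positive multiple of $t^{1/\alpha}$. So the first term in the bracket has exact order $L^{-1/\alpha}$.

Since $\alpha>1$, we can choose $\theta$ with $1/\alpha<\theta<\min(1,2/\alpha)$. The integrand is $O(t^{-\theta})$ on $(0,\infty)$, so the second term is $O(L^{-\theta})$. Hence $D>0$ for large $L$. ∎

### 4.5 Part (c)

For $\sigma\ge1$, use Theorem 1.

For $\sigma<1$, the fair lottery on $\{1,2\}$ has shortfall $h=(d_1+d_2)/2$. Apply (6) separately to the cases $I=1$, $I=2$ and $I\notin\{1,2\}$. This gives

$$P(h\le x\mid\Gamma)=4w_1w_2\Gamma x+O\big((1+\Gamma)^2x^2\big).$$

So in Lemma 3(ii), with $\nu=1$, we have $K(s,x)=sx\,B(s)$, where $B(s)=4w_1w_2\,EG_s$. By Lemma 2, $B$ is strictly increasing, and the lottery is profitable. ∎

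## 5. Scope

In the cases where Theorem 2 shows that opaque selling helps, it does not determine the optimal menu or the largest possible gain. The dynamic corollary does not cover delayed assignment of products. The assortment problems with fixed prices in [1] are not addressed here.
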